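\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{teo}[equation]{Theorem}
\newtheorem{propo}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\wt}{\widetilde}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\int_0^\infty}
\newcommand{\dtt}{\frac{dt}{\sqrt t}}
\newcommand{\LL}{L^1(X)}
\newcommand{\HL}{H^1_{at}(X)}
\newcommand{\HB}{\wt H^1_{at}(X)}

\begin{document}

\title[Riesz transform and $H^1$ for Laguerre expansions]
{A short proof of the Riesz transform characterization of $H^1$
for Laguerre expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\al>0$ and $L=-\frac{d^2}{dx^2}-\frac{\al}{x}\frac{d}{dx}+x^2$.
Preisner proved that $f\in L^1((0,\infty),x^\al dx)$ lies in the atomic
Hardy space of $L$ exactly when $Rf=\sqrt\pi\frac{d}{dx}L^{-1/2}f$ is
integrable. We give a short proof. Up to an operator bounded on $L^1$,
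$Rf$ is the Bessel Riesz transform of $f-Ef$, where $E$ averages over the
intervals $(2\sqrt{n-1},2\sqrt n)$. No local Riesz transforms, partitions
of unity or asymptotics of Bessel functions are needed.
\end{abstract}

\maketitle

\section{Background and main result}\label{sect1}

Fix $\al>0$, put $\nu=(\al-1)/2$, and equip $X=(0,\infty)$ with the
doubling measure $d\mu(x)=x^\al dx$. The Laguerre operator
\[
Lf(x)=-f''(x)-\frac{\al}{x}f'(x)+x^2f(x)
\]
is self-adjoint on $L^2(X)$, with the orthogonal basis of eigenfunctions
$L_k^{\nu}(x^2)e^{-x^2/2}$ and eigenvalues $4k+\al+1$, $k\ge0$. With
respect to $\mu$, the semigroup $T_t=e^{-tL}$ has the kernel (see
\cite{NS})
\begin{equation}\label{lag}
T_t(x,y)=\frac{(xy)^{-\nu}}{\sinh 2t}
\exp\Big(-\frac{x^2+y^2}{2\tanh 2t}\Big)
I_\nu\Big(\frac{xy}{\sinh 2t}\Big),
\end{equation}
where $I_\nu$ is the modified Bessel function.

We write $\|\cdot\|_1$ for the norm of $\LL$, $|J|$ for the length of an
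interval $J$, and $B(y,r)=\{x\in X:|x-y|<r\}$. Constants $C$, and those
implicit in $\sim$, depend only on $\al$. A norm is taken to be $+\infty$
outside its space. Set
\[
\rho(y)=\min(1,1/y).
\]

\noindent{\bf Definition.} An $H^1(X)$-{\it atom} is a function $a$ for
which there is an interval $I=B(y_0,r)$ such that
\begin{enumerate}[(i)]
\item $a$ vanishes outside $I$, and $r\le\rho(y_0)$,
\item $\|a\|_\infty\le\mu(I)^{-1}$,
\item $\int a\,d\mu=0$ whenever $r\le\rho(y_0)/4$.
\end{enumerate}
The space $\HL$ consists of the sums $f=\sum_j\lambda_ja_j$ of such atoms
with $\sum_j|\lambda_j|<\infty$. The infimum of $\sum_j|\lambda_j|$ over
all representations of $f$ is its norm.

\medskip
The Riesz transform of $f\in\LL$ is
\begin{equation}\label{defR}
Rf=\sqrt\pi\,\frac{d}{dx}L^{-1/2}f=\frac{d}{dx}\ii T_tf\,\dtt .
\end{equation}
The integral converges in $\LL$ (see Section \ref{sect3}), and the
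derivative is taken in the sense of distributions on $X$. Our aim is a
simple proof of the following result of Preisner \cite{P}.

\begin{teo}\label{main}
Let $f\in\LL$. Then $f\in\HL$ if and only if $Rf\in\LL$, and
\begin{equation}\label{mainineq}
C^{-1}\|f\|_{\HL}\le\|f\|_1+\|Rf\|_1\le C\|f\|_{\HL}.
\end{equation}
\end{teo}

As in \cite{P}, the one substantial result we quote is the theorem of
Betancor, Dziuba\'nski and Torrea \cite{BDT} on the Bessel operator
$\wt L=L-x^2$, its Riesz transform $\wt R$, and the Coifman--Weiss Hardy
space $\HB$. What changes is the passage from $\wt L$ to $L$. In \cite{P}
one first builds scaled local Hardy spaces and local Riesz transforms for
$\wt L$. One then computes the singular parts of both Riesz kernels, in
three and six regions respectively, and glues the pieces with a partition
of unity and a commutator estimate.

Here the Bessel theorem is applied just once, to $f-Ef$, where $E$ is the
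conditional expectation on a tiling of $X$ by intervals of radius $\rho$.
A look at atoms shows that $f\in\HL$ if and only if $f-Ef\in\HB$. It then
suffices to prove
\begin{equation}\label{key}
\|Rf-\wt R(f-Ef)\|_1\le C\|f\|_1 .
\end{equation}
This is easy because $T_t(\cdot,y)$ is \emph{exactly} a multiple of a
Bessel heat kernel, taken at another time and another pole. Thus
\eqref{key} comes down to the mean value theorem, and no Riesz kernel is
ever computed.

Related characterizations are known for Schr\"odinger operators
\cite{DZ1,DP}, for other Laguerre systems \cite{BDG}, and under general
assumptions on the heat kernel \cite{KP}. The closest later works treat the
Dunkl harmonic oscillator \cite{H1}, whose even part in rank one is $L$,
and Dunkl--Schr\"odinger operators \cite{H2}. These more general results
also rest on a theory of local Hardy spaces.

Several of our ingredients are borrowed. Subtracting an average to pass
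from a local Hardy space to a global one is Goldberg's idea \cite{G}. Yang
and Zhou \cite{YZ} developed it for a variable scale $\rho$ with a smooth
averaging kernel, and Proposition \ref{atoms} is an elementary variant.
Dziuba\'nski and Zienkiewicz \cite{DZ2} wrote a perturbed Riesz transform
as the free one applied to a modified function. Splitting the time integral
at $\rho^2$ is standard, see \cite{DP,H2}. So is the use of Poisson's
integral for $I_\nu$, see \cite{NS}. Finally, \eqref{shift} is only a
rearrangement of \eqref{lag}, a heat analogue of the lens transform. Our
contribution is to combine these into a direct proof of \eqref{key}.

Section \ref{sect2} contains the Bessel theorem and the comparison of the
two atomic spaces. Section \ref{sect3} states the estimate behind
\eqref{key}, and Section \ref{sect4} deduces Theorem \ref{main}. The kernel
estimates are proved in Section \ref{sect5}, where we also check that the
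way of extending the Riesz transforms to $\LL$ is immaterial.

\section{Hardy spaces in the Bessel setting}\label{sect2}

\subsection{The global space}
The semigroup $\wt T_t=e^{-t\wt L}$ has the symmetric kernel
\begin{equation}\label{bes}
\wt T_t(x,y)=\frac{(xy)^{-\nu}}{2t}\exp\Big(-\frac{x^2+y^2}{4t}\Big)
I_\nu\Big(\frac{xy}{2t}\Big).
\end{equation}
Put $K_t(x,y)=\partial_x\wt T_t(x,y)$. The following elementary facts are
proved in Section \ref{proofheat}.

\begin{propo}\label{heat}
Let $t,y>0$.
\begin{enumerate}[\rm(a)]
\item $0<\wt T_t(x,y)\le Ct^{-(\al+1)/2}$ and $\|\wt T_t(\cdot,y)\|_1=1$.
\item We have
\[
\|K_t(\cdot,y)\|_1\le\frac{C}{t^{1/2}},\quad
\|\partial_yK_t(\cdot,y)\|_1\le\frac Ct,\quad
\|\partial_tK_t(\cdot,y)\|_1\le\frac{C}{t^{3/2}}.
\]
\item If $u\in\LL+L^\infty(X)$ and $u'\in\LL$, then
$\|(\wt T_tu)'\|_1\le\|u'\|_1$.
\item $\|(\wt T_t\chi_J)'\|_1\le C\mu(J)/|J|$ for every bounded interval
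$J\subset X$.
\end{enumerate}
\end{propo}

The Bessel Riesz transform of $g\in\LL$ is the distribution
\begin{equation}\label{defRB}
\wt Rg=\frac{d}{dx}\ii\wt T_tg\,\dtt .
\end{equation}
By (a), the integral over $(0,1)$ converges in $\LL$. The integral over
$(1,\infty)$ converges uniformly, since $\al>0$.

\medskip
\noindent{\bf Definition.} A {\it Bessel atom} is a function $a$ that
vanishes outside a bounded interval $I\subset X$ and satisfies
$\|a\|_\infty\le\mu(I)^{-1}$ and $\int a\,d\mu=0$. The atomic space built
from these atoms is denoted by $\HB$.

\begin{teo}[\cite{BDT}; see also \cite{Dz}]\label{BDT}
For every $g\in\LL$,
\[
\|g\|_{\HB}\sim\|g\|_1+\|\wt Rg\|_1
\sim\Big\|\sup_{t>0}|\wt T_tg|\Big\|_1 .
\]
In particular, if one of these quantities is finite, so are the others.
\end{teo}

\subsection{Local averages}
The function $1/\rho(y)=\max(1,y)$ is $1$-Lipschitz and at least $1$, so
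\begin{equation}\label{slow}
\rho(y)/2\le\rho(x)\le2\rho(y)\qquad\text{whenever }|x-y|\le1 .
\end{equation}
For $n\ge1$ let $y_n=\sqrt n+\sqrt{n-1}$. Then
$\rho(y_n)=\sqrt n-\sqrt{n-1}$, and the intervals
\[
Q_n=B(y_n,\rho(y_n))=(2\sqrt{n-1},\,2\sqrt n)
\]
tile $X$ up to their endpoints. By \eqref{slow}, $|Q_n|\sim\rho(y)$ for
$y\in Q_n$. Define
\[
e_n=\frac{\chi_{Q_n}}{\mu(Q_n)},\qquad
Ef=\sum_{n\ge1}\Big(\int_{Q_n}f\,d\mu\Big)e_n .
\]
The operator $E$ is a contraction on $\LL$ and preserves integrals.

\begin{propo}\label{atoms}
For every $f\in\LL$,
\[
\|f\|_{\HL}\le\|f\|_1+\|f-Ef\|_{\HB}\le C\|f\|_{\HL}.
\]
\end{propo}

\begin{proof}
Each $e_n$ is an $H^1(X)$-atom, so $\|Ef\|_{\HL}\le\|f\|_1$. The first
inequality follows once we show that $\|a\|_{\HL}\le1$ for every Bessel
atom $a$. Let $I$ be the interval of $a$, and denote by $y_J$ and $r_J$ the
midpoint and half-length of an interval $J$. If $r_I\le\rho(y_I)$, then $a$
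is an $H^1(X)$-atom. Otherwise bisect $I$ repeatedly, stopping at $J$ as
soon as $r_J\le\rho(y_J)$. This ends after finitely many steps, because
$\rho$ is bounded below on $I$. If $J$ is a final interval and $J'$ its
parent, then $|y_J-y_{J'}|=r_J\le1$, and \eqref{slow} gives
\[
2r_J=r_{J'}>\rho(y_{J'})\ge\rho(y_J)/2 .
\]
So no cancellation is required on $J$, and
$a_J=\mu(I)\mu(J)^{-1}a\chi_J$ is an $H^1(X)$-atom. Finally,
$a=\sum_J\mu(J)\mu(I)^{-1}a_J$ is a convex combination of these atoms.

For the second inequality it is enough to show that
$\|a-Ea\|_{\HB}\le C$ for every $H^1(X)$-atom $a$. Let $I=B(y_0,r)$ be its
interval and put $I^*=B(y_0,9\rho(y_0))$. If $Q_n$ meets $I$, then
$\rho(y_0)/4\le\rho(y_n)\le4\rho(y_0)$ by \eqref{slow}. Hence
$Q_n\subset I^*$ and, by doubling, $\mu(I^*)\le C\mu(Q_n)$. As
$\|a\|_1\le1$, the function $Ea$ vanishes outside $I^*$ and satisfies
\[
\|Ea\|_\infty\le C\mu(I^*)^{-1},\qquad \int Ea\,d\mu=\int a\,d\mu .
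\]
If $r\le\rho(y_0)/4$, then both $a$ and $Ea/C$ are Bessel atoms. If
$r>\rho(y_0)/4$, then $\mu(I^*)\le C\mu(I)$, so $(a-Ea)/C$ is a Bessel atom
with interval $I^*$.
\end{proof}

\section{The Laguerre kernel as a shifted Bessel kernel}\label{sect3}

For $t,y>0$ put
\[
c=\cosh2t,\qquad s=\tfrac12\tanh2t,\qquad m=c^{-(\al+1)/2}e^{-sy^2}.
\]
Since $2sc=\sinh2t$ and $c^{-2}=1-4s^2$, formula \eqref{bes} gives
\[
\wt T_s(x,y/c)=c^{\nu+1}e^{sy^2}\,\frac{(xy)^{-\nu}}{\sinh2t}
\exp\Big(-\frac{x^2+y^2}{4s}\Big)I_\nu\Big(\frac{xy}{\sinh2t}\Big).
\]
Comparing with \eqref{lag}, we obtain
\begin{equation}\label{shift}
T_t(x,y)=m\,\wt T_s(x,y/c).
\end{equation}
Note that $m$, $s$ and $c$ do not depend on $x$. In particular
$\|T_tf\|_1\le c^{-1/2}\|f\|_1$, so the integral in \eqref{defR} converges
in $\LL$.

For $y\in Q_n$ define
\[
G_t(x,y)=\partial_xT_t(x,y)-K_t(x,y)+(\wt T_te_n)'(x).
\]
The next estimate is proved in Section \ref{proofG}.

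\begin{propo}\label{G}
For all $t>0$, $n\ge1$ and $y\in Q_n$,
\[
\|G_t(\cdot,y)\|_1\le C\min\Big(\frac1{\rho(y)},\frac{\rho(y)}t\Big).
\]
\end{propo}

\section{Proof of Theorem \ref{main}}\label{sect4}

Let $f\in\LL$ and $g=f-Ef$. By the definitions of $E$ and $G_t$,
\[
(T_tf)'(x)-(\wt T_tg)'(x)=\int_XG_t(x,y)f(y)\,d\mu(y).
\]
Integrate this identity against $dt/\sqrt t$. The left side converges to
$Rf-\wt Rg$ in the sense of distributions. The right side converges
absolutely in $\LL$, by Proposition \ref{G} and the equality
\[
\ii\min\Big(\frac1r,\frac rt\Big)\dtt=4\qquad(r>0).
\]
This proves \eqref{key}. Now Proposition \ref{atoms}, Theorem \ref{BDT}
(with $\|g\|_1\le2\|f\|_1$) and \eqref{key} give, in turn,
\[
\|f\|_{\HL}\sim\|f\|_1+\|g\|_{\HB}\sim\|f\|_1+\|\wt Rg\|_1
\sim\|f\|_1+\|Rf\|_1 .
\]
At each step one side is finite if and only if the other is. \qed

\section{Auxiliary estimates}\label{sect5}

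\subsection{Proof of Proposition \ref{heat}}\label{proofheat}
Since $\nu>-1/2$, we may use Poisson's integral \cite[\S3.71]{W},
\[
I_\nu(z)=\frac{(z/2)^\nu}{\sqrt\pi\,\Gamma(\nu+1/2)}
\int_0^\pi e^{z\cos\theta}\sin^{2\nu}\theta\,d\theta .
\]
It turns \eqref{bes} into an average of Gaussians on the plane $\C$:
\begin{equation}\label{avg}
\wt T_t(x,y)=\kappa\int_0^\pi k_t(x-ye^{i\theta})\sin^{\al-1}\theta\,d\theta,
\qquad k_t(z)=t^{-(\al+1)/2}e^{-|z|^2/4t},
\end{equation}
with $\kappa^{-1}=2^\al\sqrt\pi\,\Gamma(\al/2)$. Integrate against
$u(y)\,d\mu(y)$, regard $(y,\theta)$ as polar coordinates, and substitute
$ye^{i\theta}=x+\sqrt t\,w$. This gives
\begin{equation}\label{walk}
\wt T_tu(x)=\int u\big(|x+\sqrt t\,w|\big)\,d\gamma(w),
\qquad d\gamma=\kappa\,e^{-|w|^2/4}w_2^{\al-1}\,dw_1\,dw_2,
\end{equation}
where $w=w_1+iw_2$ runs over the half-plane $w_2>0$. The total mass of
$\gamma$ is $\kappa\cdot2\sqrt\pi\cdot2^{\al-1}\Gamma(\al/2)=1$.

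(a) The pointwise bound is clear from \eqref{avg}. The norm is computed by
taking $u=1$ in \eqref{walk} and using the symmetry of the kernel.

(b) The Gaussian satisfies
\[
t^{1/2}|\nabla k_t|+t\,|\nabla^2k_t|+t^{3/2}|\partial_t\nabla k_t|
\le Ck_{2t}.
\]
In \eqref{avg}, $\partial_x$ and $\partial_y$ act on $k_t$ as derivatives
along the unit vectors $1$ and $-e^{i\theta}$. Therefore
\[
t^{1/2}|K_t(x,y)|+t\,|\partial_yK_t(x,y)|+t^{3/2}|\partial_tK_t(x,y)|
\le C\,\wt T_{2t}(x,y).
\]
Integrate in $x$ and use (a).

(c) The function $u$ is locally absolutely continuous, and for each $w$ the
map $x\mapsto|x+\sqrt t\,w|$ is positive, piecewise monotone and
$1$-Lipschitz. Hence, for $0<p<q$,
\[
\big|u(|q+\sqrt t\,w|)-u(|p+\sqrt t\,w|)\big|
\le\int_p^q|u'|\big(|x+\sqrt t\,w|\big)\,dx .
\]
Integrating against $\gamma$, we get $|(\wt T_tu)'|\le\wt T_t|u'|$. Now
apply (a).

(d) Let $J=(p,q)$. Approximate $\chi_J$ in $\LL$ by trapezoids $u_j$ of
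height $1$ supported in $[p,q]$, so that $\|u_j'\|_1\le2q^\al$. The map
$u\mapsto(\wt T_tu)'$ is bounded on $\LL$ by (b), so (c) yields
$\|(\wt T_t\chi_J)'\|_1\le2q^\al$. Finally,
$q^\al(q-p)\le q^{\al+1}-p^{\al+1}=(\al+1)\mu(J)$. \qed

\subsection{Proof of Proposition \ref{G}}\label{proofG}
Write $r=\rho(y)$, so that $r\le1$, $y\le1/r$ and $|Q_n|\sim r$. By
\eqref{shift},
\[
G_t(\cdot,y)=mK_s(\cdot,y/c)-K_t(\cdot,y)+(\wt T_te_n)'.
\]
For small $t$ the middle term cancels with the first, and for large $t$
with the last.

\medskip
{\bf Case 1:} $t\le r^2$.
Since $t\le1$, we have $s\sim t$ and
\[
|t-s|\le Ct^3,\qquad y-\frac yc\le\frac{Ct^2}{r},\qquad
0\le1-m\le\frac{\al+1}2\log c+sy^2\le\frac{Ct}{r^2}.
\]
Replace $m$ by $1$, then $y/c$ by $y$, then $s$ by $t$. Proposition
\ref{heat}(b) bounds the three errors:
\begin{align*}
\|mK_s(\cdot,y/c)-K_t(\cdot,y)\|_1
&\le C\Big(\frac{1-m}{t^{1/2}}+\frac{y-y/c}{t}+\frac{|t-s|}{t^{3/2}}\Big)\\
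&\le C\Big(\frac{t^{1/2}}{r^2}+\frac tr+t^{3/2}\Big)\le\frac Cr .
\end{align*}
Also $\|(\wt T_te_n)'\|_1\le C/|Q_n|\le C/r$ by Proposition \ref{heat}(d).

\medskip
{\bf Case 2:} $t>r^2$.
Since $e_n\ge0$ has integral $1$, Proposition \ref{heat}(b) gives
\[
\|(\wt T_te_n)'-K_t(\cdot,y)\|_1
\le\sup_{z\in Q_n}\|K_t(\cdot,z)-K_t(\cdot,y)\|_1\le\frac{Cr}t .
\]
For the remaining term, note that $e^{-sy^2}\le r/\sqrt s$. For $y\le1$
this holds because $r=1$ and $s<1$, and for $y>1$ because
$e^{-v}\le v^{-1/2}$ for $v>0$. Thus, by Proposition \ref{heat}(b) again,
\[
\|mK_s(\cdot,y/c)\|_1\le\frac{Cm}{\sqrt s}\le\frac{Cr}{s\sqrt c}
\le\frac{Cr}t .
\]
In the last step we used that $s\sqrt c\sim t$ for $t\le1$ and
$s\sqrt c\sim e^t$ for $t\ge1$. \qed

\subsection{Other definitions of the Riesz transforms on $\LL$}
This subsection only reconciles conventions. On $\LL\cap L^2(X)$, formulas
\eqref{defR} and \eqref{defRB} give the usual $L^2$-bounded Riesz
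transforms, by the spectral theorem. Both formulas define continuous maps
from $\LL$ to distributions on $X$, so these are the only continuous
extensions.

In \cite{P}, $Rf$ is defined by duality from the principal value form of
the $L^2$ operator, with a class of test functions larger than
$C_c^\infty(X)$. On $C_c^\infty(X)$ it therefore agrees with \eqref{defR}.
Enlarging the class only strengthens the hypothesis $Rf\in\LL$. In the
other direction, if $f=\sum\lambda_ja_j\in\HL$, then $\sum\lambda_jRa_j$
converges in $\LL$ by \eqref{mainineq}. It thus represents $Rf$ on any
class of bounded test functions for which the extension is continuous.

Similarly, the part of Theorem \ref{BDT} involving $\wt R$ need only be
quoted for $g\in\LL\cap L^2(X)$, where $\wt Rg$ is unambiguous. Indeed, the
bound $\|\wt Rg\|_1\le C\|g\|_{\HB}$ passes from atoms to their sums by
continuity. Conversely, suppose that $g,\wt Rg\in\LL$, and let
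$u=\ii\wt T_tg\,dt/\sqrt t$. For $\varepsilon>0$ we have
$\wt T_\varepsilon g\in\LL\cap L^2(X)$, and Proposition \ref{heat}(c) gives
\[
\|\wt R\,\wt T_\varepsilon g\|_1=\|(\wt T_\varepsilon u)'\|_1
\le\|u'\|_1=\|\wt Rg\|_1 .
\]
Theorem \ref{BDT} for $\wt T_\varepsilon g$ shows that
$\|\sup_{t>\varepsilon}|\wt T_tg|\|_1\le C(\|g\|_1+\|\wt Rg\|_1)$. Letting
$\varepsilon\to0$ and using monotone convergence, we recover the theorem
for $g$.

\end{document}
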